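\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{step}{Step}
\newtheorem{case}{Case}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PS}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title{The defect of terminal quartic $3$-folds\\ via hyperplane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:introduction}

\subsection{Main result}

Let $Y\subset\PS^4$ be a complex quartic $3$-fold with terminal
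singularities. The hyperplane class generates $\Pic Y$, but the group
$\Cl Y$ of Weil divisor classes may be larger, as it is when $Y$
contains a plane or a quadric surface. The \emph{defect}
\[
\sigma(Y)=\rk\Cl Y-1
\]
records the difference. It is a topological invariant, equal to
$b_4(Y)-b_2(Y)$ \cite{NS95}. In this paper I give a short proof of the
bounds that Kaloghiros states as Main Theorem~1 of \cite{Kal07}.

\begin{thm}[Main Theorem]
\label{thm:main}
A quartic $3$-fold $Y\subset\PS^4$ with terminal singularities
satisfies:
\begin{enumerate}
\item $\sigma(Y)\leq 8$ if it contains neither a plane nor a quadric,
\item $\sigma(Y)\leq 11$ if it contains a quadric and no plane,
\item $\sigma(Y)\leq 15$ if it contains a plane.
\end{enumerate}
\end{thm}

For the first two bounds, the argument of \cite{Kal07}, revised in
\cite{Kal11}, follows a Minimal Model Program (MMP) on a small
$\Q$-factorialisation of $Y$ one contraction at a time. It studies the
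anticanonical system of every intermediate $3$-fold, places each
anticanonical model in Iskovskikh's list, and counts the contractions
according to the Fano indices and the end product. The count rests on
the assertion that all these models have Picard rank $1$
\cite[Lemma~3.3]{Kal11}, and Prokhorov has shown that this lemma is
false \cite[end of \S3]{Pro19}. I know of no later proof of the two
bounds. For the third bound, \cite{Kal07,Kal11} examine configurations
of up to five further planes in coordinates. (I refer to the arXiv text
of \cite{Kal11} and have not seen its erratum.)

The proof below does not use the disputed lemma. It reduces the theorem
to three computations on surfaces.
\begin{itemize}
\item If $Y$ has no plane and is fibred in conics, the conics define an
  involution on a general hyperplane section $S$. One inequality on the
  quotient surface bounds the defect, with no use of the $3$-fold MMP.
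\item If $Y$ has no plane and is not fibred in conics, the divisors
  contracted by any MMP cut curves $C_1,\dots,C_n$ on $S$. Both bounds
  come from expanding $(H+\sum C_i)^2\leq 64$, where $H$ is the
  hyperplane class. No flops occur, and the intermediate $3$-folds are
  never identified.
\item If $Y$ contains a plane, the bound is $15=7+8$, where $7$ is the
  Picard rank of a cubic surface and $8=h^0(\PS^2,\Omega^1(3))$.
\end{itemize}
The classification of Fano $3$-folds is still needed, but only for the
number $64$. The second main theorem of \cite{Kal07}, a list of surfaces
on non-factorial quartics, is not treated here.

Several ingredients are borrowed. That the MMP stays among Gorenstein
weak Fano $3$-folds in the absence of planes (Lemma~\ref{lem:mmp}) is
due to Kaloghiros \cite{Kal07,Kal11}; see also \cite{Pro05,Pro19}. She
also reduces the third bound to counting the components of the fibres
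of a cubic fibration. The discriminant formula \eqref{eq:disc} is
classical and appears in all four of these papers.
Lemma~\ref{lem:ruppert} is Ruppert's method \cite{Rup86}, which Bus\'e
and Ch\`eze \cite{BC11} extended to take account of multiple components.
I prove each of these statements in the form that I need.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} states the two results on $3$-folds that I
quote, and makes two elementary observations.
Section~\ref{sec:conics} bounds the defect of quartics fibred in conics
and gives criteria for such a fibration to exist.
Section~\ref{sec:bound} applies the criteria to the remaining quartics
without planes. Section~\ref{sec:plane}, which is independent of
Sections~\ref{sec:conics} and~\ref{sec:bound}, treats quartics
containing a plane.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $Y$ is a terminal quartic $3$-fold and $H=-K_Y$ is its
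hyperplane class. The singularities of $Y$ are isolated double points.
A general hyperplane section $S$ misses them and is a non-singular K$3$
surface.

If $X\to Y$ is a small projective birational morphism with $X$ normal,
it is crepant and is an isomorphism over $Y\smallsetminus\Sing Y$. Hence
$X$ is terminal and Gorenstein, $\Cl X=\Cl Y$, and $S$ may be viewed as
a surface in $X$. I keep the letter $H$ for the induced classes on $X$
and $S$. For standard facts on the MMP and on K$3$ surfaces, see
\cite{KM98} and \cite{Huy16}.

\subsection{Two results on terminal Gorenstein $3$-folds}

\begin{thm}[\cite{Ben85,Cut88}]
\label{thm:cut}
Let $X$ be a projective $\Q$-factorial terminal Gorenstein $3$-fold, and
let $g\colon X\to X'$ be the birational contraction of a $K_X$-negative
extremal ray. Then $g$ contracts a prime divisor $E$, and one of the
following holds:
\begin{enumerate}
\item[(a)] $g$ is the blow up of an integral, locally complete
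  intersection curve $\Gamma$ in the non-singular locus of $X'$;
\item[(b)] $g(E)$ is a Gorenstein point of $X'$;
\item[(c)] $E\simeq\PS^2$ and $\OO_E(-K_X)\simeq\OO_{\PS^2}(1)$.
\end{enumerate}
\end{thm}

\begin{thm}
\label{thm:64}
A terminal Gorenstein Fano $3$-fold $V$ has $(-K_V)^3\leq 64$, with
equality only if $V\simeq\PS^3$.
\end{thm}

For non-singular $V$, this is read off the classification of Iskovskikh
and Mori--Mukai \cite{IP99}. In general, $V$ has a smoothing
\cite{Nam97}, which preserves the degree and the Picard group
\cite{JR11}, and $V$ has Fano index $4$ only if $V\simeq\PS^3$
\cite{Shi89}.

\subsection{Fibrations and rational curves}

Let $\pi\colon X\to Z$ be an equidimensional fibration of a normal
projective variety over a non-singular variety with $H^1(Z,\OO_Z)=0$.
Write $X_\eta$ for the generic fibre and, for a prime divisor
$D\subset Z$, write $n_D$ for the number of components of $\pi^*D$.
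These components generate the kernel of $\Cl X\to\Cl X_\eta$. Modulo
$\pi^*\Pic Z$, the components over each $D$ satisfy a non-trivial
relation. Therefore
\begin{equation}
\label{eq:count}
\rk\Cl X\leq\rk\Cl X_\eta+\rho(Z)+\sum_D(n_D-1).
\end{equation}

\begin{lem}
\label{lem:curves}
The quartic $Y$ is not covered by lines, nor by conics through a fixed
point. If $Y$ contains no plane, then a general $S$ contains no line,
and hence no plane cubic.
\end{lem}

\begin{proof}
Fix $o\in Y$ and a resolution $\mu\colon\widetilde Y\to Y$ such that
$\mu^{-1}(o)$ is a divisor. We have
$K_{\widetilde Y}=-\mu^*H+\sum a_jG_j$, where the $G_j$ are the
exceptional divisors and every $a_j\geq1$. If $C$ is a general member of
a covering family of rational curves, its proper transform
$\widetilde C$ is free \cite[II.3]{Kol96}, so
\[
2\leq-K_{\widetilde Y}\cdot\widetilde C
=\deg C-\sum a_j\,G_j\cdot\widetilde C.
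\]
Thus $\deg C\geq2$, and $\deg C\geq3$ if $o\in C$.

Containing a given line is two conditions on a hyperplane. So if the
general $S$ contains a line, $Y$ carries a $2$-dimensional family of
lines. These do not cover $Y$, hence they sweep out a surface, which can
only be a plane. Finally, a plane cubic on $S$ would have a residual
line.
\end{proof}

\section{Quartic $3$-folds fibred in conics}
\label{sec:conics}

In this section, $Y$ contains no plane. I identify the base of a
fibration in conics with a quotient of $S$, show how such fibrations
arise from surfaces in $Y$, and then bound the defect.

\begin{dfn}
The quartic $Y$ is \emph{fibred in conics} if it has a dominant rational
map to a surface such that the closure of a general fibre is a
non-singular conic in $\PS^4$.
\end{dfn}

\subsection{The base of the fibration}

\begin{lem}
\label{lem:model}
A fibration of $Y$ in conics is realised by an equidimensional morphism
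$\pi\colon X\to Z$, where $X\to Y$ is small and $X$ is normal, with the
following properties.
\begin{enumerate}
\item The surface $Z$ is non-singular, $H^1(Z,\OO_Z)=0$ and
  $\rho(Z)=10-K_Z^2$. For general $S$, the map $S\to Z$ is a finite
  double cover.
\item Let $M=\pi_*(H^2)$ and let $\Delta$ be the reduced divisorial part
  of the locus of singular fibres. Then
  \begin{equation}
  \label{eq:disc}
  M+\Delta\equiv-4K_Z.
  \end{equation}
  Moreover, $n_D\leq2$ for every irreducible curve $D\subset Z$, and
  $n_D=1$ unless $D\subset\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
\setcounter{step}{0}
Let $Z$ be the normalisation of the closure, in the Chow variety of $Y$,
of the set of general fibres. Each $z\in Z$ gives an effective $1$-cycle
$C_z$ of degree $2$. Let $X$ be the normalisation of
$\{(y,z): y\in C_z\}$, with projections $e\colon X\to Y$ and
$\pi\colon X\to Z$. Then $e$ is birational, $(e,\pi)$ is finite, and the
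fibres of $\pi$ are curves.

\begin{step}
The morphism $e$ is small, and $Z$ is the quotient of $S$ by an
involution.
\end{step}

A general $S$ contains no component of any $C_z$. Indeed, it contains no
line, and a non-singular conic imposes three conditions on hyperplanes
while $\dim Z=2$. The surface $S'=e^{-1}(S)$, which is normal and
irreducible by Bertini's theorem, is therefore a finite double cover of
$Z$. Let $\iota$ be the covering involution. Birational self-maps of a
K$3$ surface are biregular, so $\iota$ also acts on $S$, and $S'\to S$
is equivariant.

Suppose that $e$ contracts a curve $R\subset S'$. Then it also contracts
$\iota(R)$. The union of the $C_z$ for $z\in\pi(R)$ thus meets $S$ in a
finite set, so this union is a curve. But a curve supports only finitely
many effective cycles of degree $2$, whereas $\pi(R)$ is infinite. This
contradiction shows that $S'\to S$ is finite, hence an isomorphism, and
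$Z=S/\iota$.

The closed set over which $e$ is not finite misses $S$, so it is finite.
A divisor contracted by $e$ would then map to a point $o\in Y$, and
hence onto $Z$. All the conics would pass through $o$, which
Lemma~\ref{lem:curves} forbids.

\begin{step}
The surface $Z$ is non-singular, with $\rho(Z)=10-K_Z^2$.
\end{step}

The singularities of $Y$ are rational and $H^2(Y,\OO_Y)=0$, so a
resolution of $Y$ has no non-zero regular $2$-form. Neither does a
resolution of $Z$, since $Y$ dominates $Z$. Hence $\iota$ acts by $-1$
on the $2$-form of $S$, and it is locally a reflection at each fixed
point. So $Z$ is non-singular, with $h^1(\OO_Z)=h^2(\OO_Z)=0$, and
Noether's formula gives $\rho(Z)$.

\begin{step}
The second assertion holds.
\end{step}

Let $\ell$ be a general member of a very ample system on $Z$. As
$\Sing X$ is finite, $T=\pi^{-1}(\ell)$ is non-singular. The divisor
$-K_T=(H-\pi^*\ell)|_T$ is ample over $\ell$, so each of the
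$\Delta\cdot\ell$ singular fibres of $T\to\ell$ is a pair of
$(-1)$-curves. This proves the statements about $n_D$. Computing $K_T^2$
by adjunction and from the ruling gives
\[
M\cdot\ell-4\ell^2=8(1-g(\ell))-\Delta\cdot\ell
=-4(K_Z+\ell)\cdot\ell-\Delta\cdot\ell.
\]
Very ample classes span $N^1(Z)$, so \eqref{eq:disc} follows.
\end{proof}

\subsection{Two sources of fibrations in conics}

\begin{lem}
\label{lem:criteria}
The quartic $Y$ is fibred in conics in each of the following cases:
\begin{enumerate}
\item $Y$ contains an irreducible surface $E$ of degree $3$;
\item $Y$ contains surfaces $E_1,E_2,E_3$ that cut on a general $S$
  pairwise disjoint non-singular rational curves $C_1,C_2,C_3$ of the
  same degree $d$.
\end{enumerate}
In the first case, the fibration can be chosen so that $Z$ carries a
curve $h$ with $M\cdot h=5$ and $K_Z\cdot h=-3$.
\end{lem}

\begin{proof}
It is enough to find a morphism of degree $2$ from $S$ onto a surface
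that extends to a rational map on $Y$, regular along $S$. The closure of
a general fibre of the extension meets $S$ transversally in two points,
so it has degree $2$. It is a non-singular conic because lines do not
cover $Y$.

To extend maps, I use the following observation. Let $D$ be a Weil
divisor on $Y$ such that $D|_S\sim G$, where $G$ is a twisted cubic or a
non-singular elliptic quartic. Then $|2H-G|$ is basepoint free, as $G$
is cut out by quadrics, and
\begin{equation}
\label{eq:lift}
H^0(Y,2H-D)\to H^0(S,2H-G)\quad\text{is surjective.}
\end{equation}
Indeed, $G$ is projectively normal, so $H^1(S,jH-G)=0$ for all
$j\in\Z$. The exact sequences
\[
0\to\OO_Y((j-1)H-D)\to\OO_Y(jH-D)\to\OO_S(jH-G)\to0
\]
show that $H^1(Y,(j-1)H-D)\to H^1(Y,jH-D)$ is onto for every $j$. These
groups vanish for $j\ll0$ by the Enriques--Severi--Zariski lemma, since
$\OO_Y(-D)$ is reflexive. Hence they all vanish, and \eqref{eq:lift}
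follows.

In the first case, $G=E\cap S$ is integral and not planar, so it is a
twisted cubic. We have $(2H-G)^2=2$ and $H\cdot(2H-G)=5$. The net
$|2H-G|$ defines a morphism $S\to\PS^2$ of degree $2$, which extends by
\eqref{eq:lift}. The extension is regular outside a finite set, hence
along the general hyperplane section of Lemma~\ref{lem:model}, where it
factors through a birational morphism $Z\to\PS^2$. Take for $h$ the pull
back of a general line.

In the second case, set $G_j=H+C_1-C_j$ for $j=2,3$. Then $G_j^2=0$ and
$H\cdot G_j=4$, so $G_j$ is effective by Riemann--Roch. It is also nef.
Otherwise $G_j\cdot R<0$ for a $(-2)$-curve $R$, and $G_j-R$ is a
non-zero effective class of non-negative square. As $S$ has no lines,
this class has degree at most $2$ and must be that of a non-singular
conic, which has square $-2$.

Being nef of square $0$, the class $G_j$ is a multiple of that of a
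non-singular elliptic curve \cite[Chapter~2, Proposition~3.10]{Huy16}.
Having degree $4$, it is the class of an elliptic quartic. By
\eqref{eq:lift} with $D=H+E_1-E_j$, the free pencils
$|2H-G_j|=|H-C_1+C_j|$ extend to $Y$. Together they define a morphism
$S\to\PS^1\times\PS^1$ of degree
\[
(H-C_1+C_2)\cdot(H-C_1+C_3)=(2-2d)+2d=2.\qedhere
\]
\end{proof}

\subsection{A bound on the defect}

\begin{pro}
\label{pro:conics}
If $Y$ contains no plane and is fibred in conics, then
$\sigma(Y)\leq10$. If, in addition, $Y$ contains no quadric, then
$\sigma(Y)\leq8$.
\end{pro}

\begin{proof}
\setcounter{step}{0}
Take $\pi\colon X\to Z$ as in Lemma~\ref{lem:model}. If $Y$ contains a
surface of degree $3$, use the fibration given by the first case of
Lemma~\ref{lem:criteria}.

For a curve $D\subset Z$, the number $M\cdot D$ is the degree of the
surface $\pi^*D$ in $\PS^4$. The effective class $M$ is thus positive on
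all curves, and $M^2>0$. Let $m\geq2$ be the least degree of a surface
in $Y$, and let $k$ be the number of curves $D$ with $n_D=2$. Each of
these curves lies in $\Delta$ and has $M\cdot D\geq2m$. With
\eqref{eq:count}, this gives
\begin{equation}
\label{eq:k}
\sigma(Y)\leq\rho(Z)+k,\qquad 2mk\leq M\cdot\Delta.
\end{equation}

\begin{step}
The class $P=M+2K_Z$ is nef unless $Z\simeq\PS^2$.
\end{step}

As $M$ is nef, the cone theorem reduces this to the $K_Z$-negative
extremal rays. If $Z\not\simeq\PS^2$, such a ray is spanned by a
$(-1)$-curve or by a fibre $R$ of a $\PS^1$-bundle structure. On a
$(-1)$-curve, $P$ has degree at least $m-2\geq0$. The preimage in $S$ of
a general $R$ is a non-singular fibre of a morphism to a curve, so it
consists of elliptic curves. These have degree at least $4$, because $S$
contains no plane cubic. Hence $P\cdot R=M\cdot R-4\geq0$.

\begin{step}
The defect is at most $10$.
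\end{step}

By Step~1 we have $P^2\geq0$, and this also holds on $\PS^2$. From
\eqref{eq:disc} and \eqref{eq:k},
\begin{equation}
\label{eq:key}
2mk\leq M\cdot\Delta=(-2K_Z+P)\cdot(-2K_Z-P)=4K_Z^2-P^2\leq4K_Z^2.
\end{equation}
So $k\leq K_Z^2$, and $\sigma(Y)\leq\rho(Z)+K_Z^2=10$.

\begin{step}
If $m\geq3$, the defect is at most $8$.
\end{step}

Since $K_Z^2\leq9$, \eqref{eq:key} gives $k\leq6$. This suffices when
$\rho(Z)\leq2$, so assume that $\rho(Z)\geq3$. Then $m\geq4$: if $m=3$,
the curve $h$ of Lemma~\ref{lem:criteria} has $P\cdot h=-1$, contrary to
Step~1. All $K_Z$-negative extremal rays are now spanned by
$(-1)$-curves, so $M+4K_Z\equiv-\Delta$ is nef. Hence $\Delta=0$ and
$k=0$, and
\[
\sigma(Y)\leq10-K_Z^2,\qquad 16K_Z^2=M^2>0.
\]
It remains to exclude $K_Z^2=1$. In that case $B=\pi^*(-K_Z)|_S$ has
$B^2=2$ and $H\cdot B=-K_Z\cdot M=4$. Then $H-B$ has square $-2$ and
degree $0$, which is impossible by Riemann--Roch on $S$.
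\end{proof}

\section{Quartic $3$-folds not fibred in conics}
\label{sec:bound}

In this section, $Y$ again contains no plane. I run an arbitrary MMP and
compare the degree of its end product with a self-intersection number
on $S$.

\subsection{The Minimal Model Program}

Let $X\to Y$ be a small projective $\Q$-factorialisation
\cite[Corollary~4.5]{Kaw88}. As $-K_X$ is big, a $K_X$-MMP ends with a
Mori fibre space $W$.

\begin{lem}
\label{lem:mmp}
Every step of this MMP is a divisorial contraction. Every $3$-fold $V$
that occurs in it is Gorenstein, $-K_V$ is nef, and
$(-K_V)^2\cdot D\geq2$ for all surfaces $D\subset V$.
\end{lem}

\begin{proof}
The $3$-fold $X$ has the three properties. Assume that $V$ has them, and
let $g\colon V\to V'$ be the next birational extremal contraction. By
Theorem~\ref{thm:cut}, $g$ contracts a divisor $E$. Case (c) is
excluded, so $V'$ is Gorenstein. Put $L=-K_V$ and
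$L'=g^*(-K_{V'})=L+aE$, where $a>0$.

The class $L'$ is non-negative on curves not contained in $E$. So
$-K_{V'}$ can fail to be nef only on the curve $\Gamma$ of case (a). In
that case, write $\delta=-K_{V'}\cdot\Gamma$. Then $a=1$,
$L'^2\cdot E=0$, $L'\cdot E^2=-\delta$ and
$E^3=-\deg N_{\Gamma/V'}=2-2p_a(\Gamma)-\delta$, so
\[
2\leq L^2\cdot E=\delta+2-2p_a(\Gamma).
\]
Hence $\delta\geq0$, and $-K_{V'}$ is nef. Finally, let $D$ be the
proper transform of a surface $D'\subset V'$. The cycle $E\cdot D$ is
effective, so
\[
(-K_{V'})^2\cdot D'=L^2\cdot D+a(L+L')\cdot E\cdot D\geq2.\qedhere
\]
\end{proof}

\subsection{A bound on the defect}

\begin{pro}
\label{pro:noconics}
If $Y$ contains no plane and is not fibred in conics, then
$\sigma(Y)\leq11$. If, in addition, $Y$ contains no quadric, then
$\sigma(Y)\leq8$.
\end{pro}

\begin{proof}
\setcounter{step}{0}
By Lemma~\ref{lem:mmp}, the MMP is a morphism $f\colon X\to W$. Let
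$E_1,\dots,E_n$ be its exceptional divisors. The Mori fibre space $W$ is
not a conic bundle, for its general fibre would miss the $f(E_i)$ and
give a fibration of $Y$ in conics. So the base of $W$ is a point or a
curve, and
\begin{equation}
\label{eq:n}
\sigma(Y)=n+\rho(W)-1,\qquad\rho(W)\leq2.
\end{equation}
On a general $S$, the $E_i$ cut distinct integral curves $C_i$, of
degrees $d_i\geq2$ and with $C_i^2\geq-2$. Set
$N=H+C_1+\dots+C_n\in\Pic S$, so that
\begin{equation}
\label{eq:expand}
N^2=4+\sum_i(2d_i+C_i^2)+2\sum_{i<j}C_i\cdot C_j>0.
\end{equation}

\begin{step}
We have $N^2\leq64$, with strict inequality if $\rho(W)=2$.
\end{step}

The class $N$ is nef, because $N\cdot C_i\geq d_i-2\geq0$. The class
$A=f^*(-K_W)$ is also nef, and $A=H+\sum a_iE_i$ with every $a_i\geq1$,
since $W$ is terminal and Gorenstein. Thus $A|_S-N$ is effective. As
$A^2\cdot E_i=0$,
\[
(-K_W)^3=A^2\cdot H=(A|_S)^2\geq A|_S\cdot N\geq N^2.
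\]
In particular, $-K_W$ is big. By Lemma~\ref{lem:mmp}, the morphism from
$W$ to its anticanonical model contracts no divisor, so that model is a
terminal Gorenstein Fano $3$-fold of degree $(-K_W)^3$. By
Theorem~\ref{thm:64}, $N^2\leq64$. Equality forces the model, and hence
$W$, to be $\PS^3$.

\begin{step}
We have $N^2\geq8n-24$, and $N^2\geq8n$ if $Y$ contains no quadric.
\end{step}

By the first case of Lemma~\ref{lem:criteria}, no $d_i$ equals $3$. The
term $2d_i+C_i^2$ of \eqref{eq:expand} is therefore $2$ if $C_i$ is a
conic, $6$ if $C_i$ is a non-singular rational quartic, and at least $8$
otherwise. Let $p$ and $q$ be the numbers of curves of the first two
kinds.

By the second case of Lemma~\ref{lem:criteria}, no three of the conics
are pairwise disjoint. A graph on $p$ vertices with no triangle has at
most $p^2/4$ edges (Mantel's theorem). So at least
$\binom p2-p^2/4$ pairs of conics meet, and they contribute at least
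$p^2/2-p$ to the last term of \eqref{eq:expand}. The same applies to the
$q$ rational quartics. Hence
\begin{align*}
N^2&\geq4+2p+6q+8(n-p-q)
  +\Bigl(\frac{p^2}2-p\Bigr)+\Bigl(\frac{q^2}2-q\Bigr)\\
&=8n-25+\frac{(p-7)^2}2+\frac{(q-3)^2}2.
\end{align*}
Since $N^2$ is even, $N^2\geq8n-24$. If $Y$ contains no quadric, then
$p=0$ and $N^2\geq8n$.

\medskip
The two steps give $n\leq11$ when $\rho(W)=1$ and $n\leq10$ when
$\rho(W)=2$. In the absence of quadrics, they give $n\leq8$ and $n\leq7$
respectively. The result follows from \eqref{eq:n}.
\end{proof}

\section{Quartic $3$-folds containing a plane}
\label{sec:plane}

The hyperplanes through a plane $\Pi\subset Y$ cut out a pencil of
residual cubic surfaces. I count the components of these surfaces by
means of closed $1$-forms on $\Pi$.

\subsection{Pencils of plane cubics}

For a non-zero cubic form $g$ on $\PS^2$, let $V(g)$ be the space of
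closed rational $1$-forms $\omega/g$ with
$\omega\in H^0(\PS^2,\Omega^1(3))$.

\begin{lem}
\label{lem:ruppert}
If a pencil $(g_t)_{t\in\PS^1}$ of plane cubics has an integral member,
then $\sum_t\dim V(g_t)\leq8$.
\end{lem}

\begin{proof}
Write $g_t=g_0+tg_\infty$ with $g_\infty$ integral. A form in
$V(g_\infty)$ is closed and has at most a simple pole along this curve.
Its pole is thus logarithmic along the non-singular part of the curve,
with a constant residue $c$. The residue theorem on a general line gives
$3c=0$. The form is then regular outside a finite set, so it is zero.
Thus $V(g_\infty)=0$.

The space $U=H^0(\PS^2,\Omega^1(3))$ has dimension $8$. View its
elements as polynomial $1$-forms on $\C^3$. Then $V(g_t)$ is identified
with the kernel of the linear map
\[
R_t=R_0+tR_\infty\colon\quad
\omega\mapsto g_t\,d\omega-dg_t\wedge\omega
\]
on $U$. The map $R_\infty$ is injective; let $Q$ be a left inverse. For
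$t\in\C$, the kernel of $R_t$ lies in the eigenspace of
$QR_0\colon U\to U$ for the eigenvalue $-t$. The dimensions of these
eigenspaces add up to at most $8$.
\end{proof}

\subsection{A bound on the defect}

\begin{pro}
\label{pro:plane}
If $Y$ contains a plane, then $\sigma(Y)\leq15$.
\end{pro}

\begin{proof}
\setcounter{case}{0}
Write $\Pi=\{x_0=x_1=0\}$ and $Y=\{x_0a+x_1b=0\}$, where $a$ and $b$ are
cubic forms. The common zeros of $a$ and $b$ on $\Pi$ are singular
points of $Y$. The cubics $g_t=(t_0a+t_1b)|_\Pi$, for
$t=(t_0:t_1)\in\PS^1$, therefore form a pencil with finitely many base
points.

Let $X$ be the proper transform of $Y$ in the blow up of $\PS^4$ along
$\Pi$. It maps to $\PS^1$, and the fibre over $t$ is the cubic surface
\[
F_t=\{(t_0a+t_1b)(t_0x,t_1x,x_2,x_3,x_4)=0\}\subset\PS^3,
\]
which meets $\Pi=\{x=0\}$ in the curve $\{g_t=0\}$. The morphism
$X\to Y$ is an isomorphism except over the base points, where its fibres
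are curves. So the hypersurface $X$ is normal, and $X\to Y$ is small. In
particular, $X$ has isolated singularities and the generic fibre is a
non-singular cubic surface, of Picard rank at most $7$. If $n_t\leq3$ is
the number of components of $F_t$, then \eqref{eq:count} gives
\[
\sigma(Y)\leq7+\sum_t(n_t-1).
\]
I show that the sum is at most $8$.

\begin{case}
Some $g_t$ is integral.
\end{case}

By Lemma~\ref{lem:ruppert}, it suffices to check that
$\dim V(g_t)\geq n_t-1$ for all $t$. If $g_t$ is reduced, it has
$s\geq n_t$ distinct irreducible factors $h_i$. The forms
$\sum\lambda_i\,dh_i/h_i$ with $\sum\lambda_i\deg h_i=0$ then make up a
subspace of $V(g_t)$ of dimension $s-1$. If $g_t$ is not reduced, it is
divisible by the square of a linear form $l$. The forms $d(u/l)$ with
$u$ linear then make up a subspace of dimension $2\geq n_t-1$.

\begin{case}
No $g_t$ is integral.
\end{case}

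By Bertini's theorem, $(g_t)$ is composed with a pencil, necessarily a
pencil of lines. Choose coordinates so that these lines pass through
$o=(0:0:0:0:1)$. Then $a|_\Pi$ and $b|_\Pi$ involve only $x_2$ and
$x_3$, so
\[
x_0a+x_1b=c(x_0,x_1)\,x_4^2+(\text{terms of degree at most $1$ in }x_4)
\]
for a quadratic form $c$. This form is non-zero, since $Y$ has
multiplicity at most $2$ at $o$. The linear part at $o$ of the equation
of $F_t$ is $c(t_0,t_1)\,x$, so $F_t$ is non-singular at $o$ for all but
at most two values of $t$. Every component of $F_t$ meets $\Pi$ in a
union of lines through $o$, and therefore contains $o$. Hence at most
two fibres are reducible, and the sum is at most $4$.
\end{proof}

Propositions~\ref{pro:conics} and~\ref{pro:noconics} prove the first two
parts of Theorem~\ref{thm:main}, and Proposition~\ref{pro:plane} proves
the third.

\begin{rem}
The defect of a nodal quartic is the number of nodes minus the number of
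conditions that they impose on cubics \cite{Dim90}. The five partial
derivatives vanish at the nodes, so there are at most $30$ conditions.
The Burkhardt quartic, with $45$ nodes, therefore attains the bound
$15$. Todd's quartics with $40$ nodes and no plane \cite{Tod35} have
defect at least $10$, so the bound $11$ can be lowered by at most one. I
do not know whether $8$ and $11$ are attained.
\end{rem}

\end{document}
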